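\documentclass{llncs}

\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\ecw}{\operatorname{ecw}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\Recs}{\mathcal{R}}
\newcommand{\NP}{\textnormal{\textsf{NP}}}
\newcommand{\Wone}{\textnormal{\textsf{W}[1]}}
\newtheorem{observation}{Observation}

\newcommand{\pbDef}[3]{%
\begin{center}
\fbox{\begin{minipage}{0.95\columnwidth}
\textsc{#1}\\[4pt]
\begin{tabular}{l p{0.82\textwidth}}
Input: & #2\\
Question: & #3
\end{tabular}
\end{minipage}}
\end{center}}

\title{Tight Bounds for Computing Edge-Cut Width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Edge-cut width measures how many fundamental cycles of a best possible spanning tree pass through a single vertex. Brand, Ceylan, Ganian, Hatschka and Korchemna showed that this parameter makes a number of hard problems fixed-parameter tractable, and that an optimal spanning tree of an $n$-vertex graph of edge-cut width $k$ can be found in time $2^{\bigoh(k^3\log k)}\cdot n$.

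We determine the optimal dependence on $k$. We give a deterministic algorithm with running time $2^{\bigoh(k\log k)}\cdot n$, and we prove that time $2^{o(k\log k)}\cdot n^{\bigoh(1)}$ is impossible under the Exponential Time Hypothesis, even on planar graphs of maximum degree three. The problem is also \NP-hard on these graphs. On graphs of treewidth $\tau$ our algorithm runs in time $k^{\bigoh(\tau)}\cdot n$, and under the same hypothesis the exponent cannot be reduced to $o(\tau)$.
\end{abstract}

\section{Introduction}

An algorithm that exploits a decompositional graph parameter usually has two phases: it finds a decomposition, and then it runs a dynamic program on it. The first phase is often the more expensive one. It is therefore a basic question about any such parameter how quickly an optimal decomposition can be computed.

We study this question for \emph{edge-cut width}, which Brand, Ceylan, Ganian, Hatschka and Korchemna~\cite{Brand} proposed as a counterpart of treewidth for edge cuts. Its decompositions are spanning trees. The width of a spanning tree is one more than the largest number of its fundamental cycles that share a vertex. Problems such as \textsc{Edge Disjoint Paths} and \textsc{List Coloring} are \Wone-hard for treewidth and for tree-cut width, but are fixed-parameter tractable for edge-cut width~\cite{Brand}.

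All these applications start by computing a spanning tree of small width. Brand et al.\ decide whether a graph of treewidth $\tau$ has edge-cut width at most $w$ in time $\tau^{\bigoh(w\tau^2)}\cdot n$, and deduce that the edge-cut width $k$ can be computed in time $2^{\bigoh(k^3\log k)}\cdot n$~\cite[Lemma~4 and Theorem~1]{Brand}. This dependence on $k$ is worse than that of each of their applications. To our knowledge it has not been improved, and no lower bound has been proved. How far can it be lowered, and can it be made single-exponential?

\smallskip
\noindent\textbf{Contribution.}\quad
We answer both questions under the Exponential Time Hypothesis (ETH). Our algorithm (Theorem~\ref{thm:algo}) finds an optimal spanning tree in time
\[
k^{\bigoh(\tau)}\cdot n\ \le\ 2^{\bigoh(k\log k)}\cdot n .
\]
It does not record the routes of individual fundamental cycles. For each bag of a tree decomposition, it stores a contracted copy of the spanning tree with one counter per vertex. It follows that edge-cut width is computable in polynomial time on graphs of bounded treewidth, and by a fixed-parameter algorithm for treewidth plus maximum degree (Corollary~\ref{cor:degree}).

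Our main technical result is that both forms of the running time are optimal. Under ETH there is no $2^{o(k\log k)}\cdot n^{\bigoh(1)}$ algorithm, even for planar graphs of maximum degree three, where we also obtain \NP-hardness (Theorem~\ref{thm:lower}). Nor is there an $f(\tau)\cdot n^{o(\tau)}$ algorithm, even for planar graphs (Theorem~\ref{thm:lowertw}). The logarithmic factor comes from a simple gadget. A spanning tree can split a ladder at any of $k^{\Omega(1)}$ positions, and only two fundamental cycles have to travel between the two ends of the ladder. Hence $\Theta(k)$ ladders can carry $\Theta(k\log k)$ bits across a graph of edge-cut width $\bigoh(k)$.

\smallskip
\noindent\textbf{Related Work.}\quad
Up to an additive constant, the width of a spanning tree is its \emph{vertex remember number}~\cite{Bodlaender}. Ganian and Korchemna~\cite{GK} studied its minimum as the \emph{local feedback edge number} and proved that computing it is fixed-parameter tractable. They later gave an approximation algorithm for the less restrictive slim tree-cut width~\cite{Slim}.

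Counting cycles on edges instead of vertices leads to \emph{spanning tree congestion}. Lampis, Mitsou, Nemery, Otachi, Vasilakis and Vaz~\cite{Lampis} decide whether congestion $c$ is achievable in time $(c+\tau)^{\bigoh(\tau)}\cdot n^{\bigoh(1)}$, and suggest that their work may shed light on edge-cut width. Our records adapt their idea of storing a contracted solution tree with past and future parts. Spanning tree congestion is \Wone-hard for treewidth~\cite{Lampis} (see also~\cite{BHO}) and \NP-hard for maximum degree three~\cite{Atalig}. Our edge capacities play the role of the double-weighted edges of Luu and Chrobak~\cite{LC}, and our throttles are vertex analogues of the bounded-degree gadgets that implement such edges in~\cite{Atalig,Lampis}.

Our reduction uses two further known ideas. Grouping the vertices of a \textsc{3-Coloring} instance to obtain a $2^{\Omega(k\log k)}$ bound is due to Lokshtanov, Marx and Saurabh~\cite{LMS}. Planar flows with restricted arc values have served as a source of hardness in~\cite{BS,Jansen}.

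\section{Preliminaries}

Graphs are finite and simple, and are undirected unless stated otherwise. A graph is \emph{subcubic} if its maximum degree is at most three. We write $[i,j]$ for $\{i,i+1,\dots,j\}$, and $\log$ has base two.

\subsection{Parameterized Complexity}

We refer to~\cite{Cygan} for the standard notions. Our lower bounds rest on two known results, the second of which concerns a problem of Marx~\cite{Marx}.

\pbDef{Grid Tiling}
{Integers $m,D$ in unary and nonempty sets $S_{i,j}\subseteq[0,D-1]^2$ for $i,j\in[1,m]$.}
{Are there $a_1,\dots,a_m,b_1,\dots,b_m$ with $(a_i,b_j)\in S_{i,j}$ for all $i,j$?}

\begin{proposition}[\cite{IPZ}]\label{pro:col}
Under ETH, there is $\delta>0$ such that \textsc{3-Coloring} on $N$-vertex graphs cannot be solved in time $\bigoh(2^{\delta N})$.
\end{proposition}

\begin{proposition}[{\cite[Theorem 14.28]{Cygan}}]\label{pro:grid}
\textsc{Grid Tiling} is \Wone-hard parameterized by $m$. Under ETH, it has no $f(m)\cdot D^{o(m)}$-time algorithm for any computable function $f$.
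\end{proposition}

\subsection{Treewidth}

A \emph{tree decomposition} of $G$ is a tree with a \emph{bag} $\beta_t\subseteq V(G)$ at each node $t$, such that each edge of $G$ lies in a bag and the bags containing any given vertex form a nonempty subtree. Its width is the largest bag size minus one, and $\tw(G)$ is the minimum width.

A rooted tree decomposition is \emph{nice} if the root and the leaves have empty bags and each non-leaf node is of one of three kinds. An \emph{introduce-node} adds one vertex to the bag of its only child, a \emph{forget-node} removes one vertex from the bag of its only child, and a \emph{join-node} has the same bag as each of its two children.

Let $G$ have $n$ vertices and treewidth $\tau$. A nice tree decomposition of width at most $2\tau+1$ with $\bigoh((\tau+1)n)$ nodes, together with the subgraphs induced by its bags, can be computed in time $2^{\bigoh(\tau)}\cdot n$~\cite{Cygan,Korhonen}. Moreover, $G$ has a set of at most $\tau+1$ vertices whose removal leaves only components with at most $n/2$ vertices~\cite[Chapter~7]{Cygan}.

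\section{Edge-Cut Width}

Let $T$ be a spanning tree of a connected graph $G$. The \emph{fundamental cycle} of an edge $e\notin E(T)$ is the unique cycle of $T+e$. The \emph{load} $\ell_T(z)$ of a vertex or edge $z$ of $G$ is the number of fundamental cycles that contain $z$. The \emph{edge-cut width} of $G$ is
\[
\ecw(G)=1+\min_T\ \max_{v\in V(G)}\ell_T(v).
\]
For a disconnected graph one takes the maximum over its components. We therefore assume that input graphs are connected. In running time bounds we also assume that they are not trees, so that both width parameters are at least two.

For $e\in E(T)$, let $C_T(e)$ be the set of edges of $G$ between the two components of $T-e$. The fundamental cycles through $e$ are those of the edges in $C_T(e)\setminus\{e\}$. Since a cycle through a vertex uses exactly two edges at that vertex, we obtain the following.

\begin{observation}\label{obs:load}
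We have $\ell_T(e)=|C_T(e)|-1$ for $e\in E(T)$ and $\ell_T(e)=1$ for $e\notin E(T)$. In particular, an edge of load zero is a bridge. Every vertex $v$ satisfies $2\ell_T(v)=\sum_{e\ni v}\ell_T(e)$.
\end{observation}

We need two comparisons with treewidth. The second uses the recursion that Kolman~\cite{Kolman} applied to spanning tree congestion.

\begin{lemma}[{\cite[Lemma~3]{Brand}}]\label{lem:tw}
Every graph $G$ satisfies $\tw(G)\le\ecw(G)$.
\end{lemma}

\begin{lemma}\label{lem:log}
If $G$ has $n$ vertices, treewidth at most $\tau$ and maximum degree at most $\Delta$, then $\ecw(G)\le 1+\Delta(\tau+1)\log n$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. For $n\ge2$, deleting the edges at a suitable set of at most $\tau+1$ vertices leaves components with at most $n/2$ vertices. Take an optimal spanning tree of each component, and extend their union to a spanning tree of $G$. The fundamental cycle of an edge inside a component stays in that component. The deleted edges add at most $\Delta(\tau+1)$ to each load. \qed
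\end{proof}

\section{Computing Edge-Cut Width}

This section is devoted to the following lemma and its consequences.

\begin{lemma}\label{lem:dp}
Given an $n$-vertex graph $G$ of treewidth $\tau$ and a positive integer $w$, one can in time $(\tau+w)^{\bigoh(\tau)}\cdot n$ either find a spanning tree with all vertex loads at most $w-1$, or conclude that $\ecw(G)>w$.
\end{lemma}

Trying $w=1,2,\dots$ and using Lemma~\ref{lem:tw} gives our upper bound.

\begin{theorem}\label{thm:algo}
There is a deterministic algorithm that, given an $n$-vertex graph $G$, computes $k=\ecw(G)$ and an optimal spanning tree in time $k^{\bigoh(\tw(G))}\cdot n$, and hence in time $2^{\bigoh(k\log k)}\cdot n$.
\end{theorem}

Edge-cut width is unbounded on subcubic graphs of bounded treewidth~\cite{Brand}. Nevertheless, Lemma~\ref{lem:log} and the inequality $(\ln n)^j\le j!\cdot n$ yield the following.

\begin{corollary}\label{cor:degree}
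On graphs of treewidth $\tau$ and maximum degree $\Delta$, edge-cut width can be computed in time $(\Delta\tau)^{\bigoh(\tau)}\cdot n^2$.
\end{corollary}

Before proving Lemma~\ref{lem:dp}, we describe how trees are compressed. Let $T$ be a tree and $\emptyset\ne X\subseteq V(T)$. The \emph{$X$-core} of $T$ is the smallest subtree containing $X$. An \emph{$X$-thread} is a maximal path in the core whose vertices all lie outside $X$ and have degree two in the core. A path between two vertices of $X$ lies in the core and contains each thread either entirely or not at all.

A \emph{marked tree} is a triple $(T,A,\lambda)$, where $A\subseteq V(T)$ is the set of \emph{marked} vertices and $\lambda$ gives each vertex a nonnegative integer \emph{value}. We obtain $\red_X(T,A,\lambda)$ by deleting all vertices outside the $X$-core and contracting each $X$-thread to one vertex. This vertex receives the largest value on the thread, and it is marked if the thread contains a marked vertex. Names of vertices outside $X$ are ignored.

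The result has at most $4|X|$ vertices. Indeed, all its leaves are in $X$, so at most $2|X|$ vertices are in $X$ or have degree at least three, and the threads subdivide distinct edges of a tree on these vertices. Furthermore,
\begin{equation}\label{eq:red}
\red_{X'}\circ\red_X=\red_{X'}\qquad\text{for }\emptyset\neq X'\subseteq X,
\end{equation}
because each $X$-thread is either disjoint from the $X'$-core or contained in an $X'$-thread.

\begin{proof}[of Lemma~\ref{lem:dp}]
Fix $r\in V(G)$, compute a nice tree decomposition of $G-r$ of width $\bigoh(\tau)$, and add $r$ to every bag. For a node $t$, let $P_t$ be the set of \emph{past} vertices, which occur in a bag below $t$ but not in $\beta_t$. Let $E_t$ be the set of edges of $G$ with an end in $P_t$. Both ends of such an edge lie in $P_t\cup\beta_t$.

A \emph{record} at $t$ is a marked tree $(S,A,\lambda)$ such that
\begin{itemize}
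\item $\beta_t\subseteq V(S)$ and $\red_{\beta_t}(S,A,\lambda)=(S,A,\lambda)$,
\item $A$ is a union of components of $S-\beta_t$, and
\item all values are at most $w-1$.
\end{itemize}
We name the vertices of $S-\beta_t$ from a fixed pool of $\bigoh(\tau)$ symbols, and we always store a record together with all its renamings. By Cayley's formula there are $(\tau+w)^{\bigoh(\tau)}$ records at each node.

We next give the semantics of the records. Consider a tree $T$ whose vertex set consists of $P_t\cup\beta_t$ and any number of additional anonymous vertices, which we call \emph{virtual}. For $z\in V(T)$, let $\lambda^T_t(z)$ be the number of edges $xy\in E_t\setminus E(T)$ such that the $x$--$y$ path of $T$ contains $z$. We call $T$ a \emph{partial solution} at $t$ if
\begin{description}
\item[(P1)] every edge of $T$ with an end in $P_t$ belongs to $E_t$, and
\item[(P2)] $\lambda^T_t(z)\le w-1$ for all $z\in V(T)$.
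\end{description}
Its \emph{$t$-projection} is $\red_{\beta_t}(T,P_t,\lambda^T_t)$. By (P1), each component of $T-\beta_t$ consists only of past vertices or only of virtual vertices, so the projection is a record. For the same reason, on a path counted by $\lambda^T_t$, every virtual vertex lies between two vertices of $\beta_t$. This gives:
\begin{description}
\item[(F1)] $\lambda^T_t$ is zero on the virtual vertices outside the $\beta_t$-core, and is constant on each virtual $\beta_t$-thread.
\end{description}

A partial solution is \emph{lean} if all its virtual vertices lie in the $\beta_t$-core and each virtual thread is a single vertex. To \emph{pad} a lean partial solution, we stretch some virtual threads into longer virtual paths, and then attach pendant trees of virtual vertices at vertices outside $P_t$. Padding and its reversal affect the paths counted by $\lambda^T_t$ only by changing the lengths of the virtual threads on them. Hence:
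\begin{description}
\item[(F2)] Padding a lean partial solution gives a partial solution with the same projection, and every partial solution arises in this way.
\end{description}

Let $\Recs(t)$ be the set of $t$-projections of all partial solutions at $t$. At the root we have $\beta_t=\{r\}$ and $E_t=E(G)$, so the lean partial solutions are exactly the spanning trees of $G$ with all vertex loads at most $w-1$. Thus $\ecw(G)\le w$ if and only if $\Recs(t)\ne\emptyset$ at the root. We compute the sets $\Recs(t)$ from the leaves upwards.

\smallskip
\textbf{At a leaf-node,} $\beta_t=\{r\}$ and $P_t=\emptyset$. The only projection is the single unmarked vertex $r$ with value zero.

\smallskip
\textbf{At an introduce-node} with child $s$ and $\beta_t=\beta_s\cup\{v\}$, we have $P_t=P_s$ and $E_t=E_s$, and no edge of $E_t$ is incident with $v$. The partial solutions at $t$ are therefore obtained from those at $s$ by giving the name $v$ to a virtual vertex. We enumerate all records $(S,A,\lambda)$ at $t$ and keep those for which
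\begin{enumerate}
\item[(a)] $v$ has no neighbor in $A$,
\item[(b)] $\lambda$ is zero outside the $\beta_s$-core of $S$ and is constant on each unmarked $\beta_s$-thread of $S$, and
\item[(c)] $\red_{\beta_s}(S,A,\lambda)\in\Recs(s)$.
\end{enumerate}
Under (a), each component of $S[A]$ has all its neighbors in $\beta_s$ and contains no leaf of $S$. It therefore lies in the $\beta_s$-core together with all its incident edges, and $\red_{\beta_s}$ leaves it unchanged.

Every $t$-projection satisfies (a) by (P1), satisfies (b) by (F1) applied at $s$, and satisfies (c) by~\eqref{eq:red}. Conversely, assume (a)--(c), and let $T'$ be a lean partial solution at $s$ with projection $(S',A,\lambda')=\red_{\beta_s}(S,A,\lambda)$. The tree $S$ arises from $S'$ by stretching unmarked threads and attaching unmarked pendant trees at unmarked vertices. Apply the same operations to $T'$. This is a padding, and it gives a partial solution at $t$ whose $t$-projection has tree $S$ and marked set $A$. By (F1), (F2) and (b), its values are given by $\lambda$.

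\smallskip
\textbf{At a forget-node} with child $s$ and $\beta_t=\beta_s\setminus\{v\}$, let $U=N_G(v)\cap\beta_t$. Then $E_t\setminus E_s=\{vu\mid u\in U\}$. We consider each $(S,A,\lambda)\in\Recs(s)$ with $N_S(v)\subseteq A\cup U$. For every $u\in U\setminus N_S(v)$, we add one to all values on the $v$--$u$ path of $S$. If the resulting values $\lambda'$ are at most $w-1$, we put $\red_{\beta_t}(S,A\cup\{v\},\lambda')$ into $\Recs(t)$.

To verify this rule, note that $T$ is a partial solution at $t$ if and only if it is a partial solution at $s$, $N_T(v)\subseteq P_s\cup U$, and $\lambda^T_t\le w-1$. Suppose the first condition holds, and let $(S,A,\lambda)$ be the $s$-projection of $T$. The second condition is equivalent to $N_S(v)\subseteq A\cup U$. The newly counted paths join vertices of $\beta_s$, so they change no value outside the $\beta_s$-core, and they raise all values on any one $\beta_s$-thread by the same amount. Consequently
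\[
\red_{\beta_s}(T,P_t,\lambda_t^T)=(S,A\cup\{v\},\lambda'),
\]
and the third condition is equivalent to $\lambda'\le w-1$. By~\eqref{eq:red}, the rule produces exactly the $t$-projections.

\smallskip
\textbf{At a join-node} with children $s_1,s_2$, the set $P_t$ is the disjoint union of $P_{s_1}$ and $P_{s_2}$, and $E_t$ is the disjoint union of $E_{s_1}$ and $E_{s_2}$. We consider all pairs $(S,A_1,\lambda_1)\in\Recs(s_1)$ and $(S,A_2,\lambda_2)\in\Recs(s_2)$ with the same tree $S$. If $A_1\cap A_2=\emptyset$ and $\lambda_1+\lambda_2\le w-1$, we put $(S,A_1\cup A_2,\lambda_1+\lambda_2)$ into $\Recs(t)$.

Let $T$ be a partial solution at $t$. It is a partial solution at $s_1$ once we regard $P_{s_2}$ as virtual, and symmetrically at $s_2$. Moreover, $\lambda^T_t=\lambda^T_{s_1}+\lambda^T_{s_2}$. Each $\beta_t$-thread is virtual for at least one child, so by (F1) one of the two summands is constant on it. The maximum of the sum on the thread is thus the sum of the maxima, and the rule produces the $t$-projection of $T$.

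Conversely, take a pair accepted by the rule, and let $T_1,T_2$ be lean partial solutions with these projections. The tree $T_i$ arises from $S$ by stretching threads in $A_i$, attaching pendant trees at marked vertices or bag vertices, and naming the marked and the new vertices by $P_{s_i}$. As $A_1\cap A_2=\emptyset$, we can perform both modifications on $S$ at once. Call the resulting tree $T$. With $P_{s_2}$ regarded as virtual, $T$ is a padding of $T_1$, and symmetrically it is a padding of $T_2$. By (F2), it is a partial solution at both children, with the given projections. In particular, (P1) holds at $t$. On the $\beta_t$-core, (P2) follows from $\lambda_1+\lambda_2\le w-1$. A vertex outside the core is virtual for at least one child, so by (F1) one summand of $\lambda^T_t$ vanishes there, and (P2) holds again. Hence $T$ is a partial solution at $t$, and by the previous paragraph its projection is the record we inserted.

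\smallskip
Each node is processed in time polynomial in the number of records, which gives the claimed running time. To output a tree, we store for each record the child records that produced it, and trace these back from the root. At each forget-node we output the edges $vu$ with $u\in U\cap N_S(v)$, where $S$ is the tree of the selected child record. These are the edges of the spanning tree built in the arguments above. \qed
\end{proof}

\section{Lower Bounds for Computing Edge-Cut Width}

We now show that neither running time in Theorem~\ref{thm:algo} can be improved beyond the constant in the exponent.

\begin{theorem}\label{thm:lower}
Given a planar subcubic graph $G$ with $n$ vertices and an integer $w$, deciding whether $\ecw(G)\le w$ is \NP-complete. Under ETH, there is $\varepsilon>0$ such that this problem cannot be solved in time $2^{\varepsilon w\log w}\cdot n^{\bigoh(1)}$.
\end{theorem}

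\begin{theorem}\label{thm:lowertw}
On planar graphs, deciding whether $\ecw(G)\le w$ is \Wone-hard parameterized by the treewidth $\tau$. Under ETH, it cannot be done in time $f(\tau)\cdot n^{o(\tau)}$ for any computable function $f$.
\end{theorem}

An algorithm that computes $k=\ecw(G)$ also decides whether $k\le w$, if we stop it once it exceeds its time bound for width $w$. Thus Theorem~\ref{thm:lower} excludes time $2^{o(k\log k)}\cdot n^{\bigoh(1)}$. Since $k\le n^2$, Theorem~\ref{thm:lowertw} excludes time $f(\tau)\cdot k^{o(\tau)}\cdot n^{\bigoh(1)}$.

Both theorems come from one chain of reductions. We pass from \textsc{Grid Tiling} to a planar circulation problem, then to an annotated version of edge-cut width, and finally we remove the annotations.

\subsection{List Circulation}

We call the vertices of a digraph \emph{nodes}. Spanning trees, loads and treewidth of a digraph refer to its underlying undirected graph.

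\pbDef{List Circulation}
{An orientation $Q$ of a connected plane $3$-regular graph, an integer $W$ in unary, and a nonempty list $L(e)\subseteq[0,W]$ for each arc $e$.}
{Can one choose $\varphi(e)\in L(e)$ for each arc $e$ so that $\varphi$ is a \emph{circulation}, i.e., at every node the sum over the incoming arcs equals the sum over the outgoing arcs?}

\begin{lemma}\label{lem:circ}
From an instance of \textsc{Grid Tiling} one can compute in polynomial time an equivalent instance $(Q,W,L)$ of \textsc{List Circulation} with $W=D^2$, together with a spanning tree of $Q$ whose vertex loads are at most $8m$.
\end{lemma}

\begin{proof}
Draw the boundaries of $m$ disjoint wide rectangles, one below another, and of $m$ disjoint tall rectangles, side by side, so that each wide one crosses each tall one in four points. Orient the wide rectangles clockwise and the tall ones counterclockwise. The crossing points form a $2m\times2m$ array. Let $Q_0$ be the plane digraph with these points as nodes and the pieces of the rectangles as arcs. The choice of orientations ensures that no two arcs have the same tail and the same head.

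At each node $z$ of $Q_0$, the two incoming arcs are consecutive in the cyclic order. We can therefore split $z$, preserving planarity, into a node $z^-$ with the two incoming arcs and a node $z^+$ with the two outgoing arcs, joined by a \emph{middle arc} $(z^-,z^+)$. This defines $Q$. The lists are as follows.
\begin{itemize}
\item An arc of a wide rectangle has the list $[0,D-1]$.
\item An arc of a tall rectangle has the list $\{Db\mid b\in[0,D-1]\}$.
\item A middle arc at a crossing of the $i$-th wide and the $j$-th tall rectangle has the list $\{a+Db\mid(a,b)\in S_{i,j}\}$.
\end{itemize}
Suppose that the values $a$ and $Db$ enter such a crossing, and that $a'$ and $Db'$ leave it. The middle arc can balance both its ends if and only if $a+Db=a'+Db'$ and this number is in its list. This holds exactly when $(a,b)=(a',b')\in S_{i,j}$. Hence the solutions are precisely the assignments with a constant value $a_i$ on the $i$-th wide rectangle and a constant value $Db_j$ on the $j$-th tall rectangle, where $(a_i,b_j)\in S_{i,j}$ for all $i,j$.

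Let $\Pi$ be an undirected Hamiltonian path of $Q_0$ that traverses the array row by row, in alternating directions. Every arc joins nodes in the same row or in consecutive rows. So a fundamental cycle of $\Pi$ through a node of some row belongs to one of the at most $8m$ arcs with an end in that row. Adding all middle arcs to $\Pi$ gives a spanning tree of $Q$. Contracting the middle arcs turns its fundamental cycles into those of $\Pi$, so its vertex loads are also at most $8m$. \qed
\end{proof}

\subsection{Annotated Edge-Cut Width}

In the next problem, edges have weights. The load $\ell_T(z)$ is then the total weight of the non-tree edges whose fundamental cycles contain $z$.

\pbDef{Annotated Edge-Cut Width}
{A graph $H$; an integer $K\ge3$; a set $F$ of \emph{forbidden} edges such that $H-F$ is connected; a positive integer weight for each edge of $F$ (all other edges have weight one); and \emph{capacities} $\kappa(e)\in[1,K-2]$ for some edges $e\notin F$. Numbers are in unary.}
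{Does $H$ have a spanning tree $T$ avoiding $F$ such that $\ell_T(v)\le K$ for every vertex $v$, and $\ell_T(e)\le\kappa(e)$ for every edge $e$ with a capacity?}

We call such a tree \emph{feasible}.

\begin{lemma}\label{lem:ladder}
Given an instance $(Q,W,L)$ of \textsc{List Circulation} and a spanning tree $T_0$ of $Q$ with maximum vertex load $p$, one can compute in polynomial time an equivalent instance of \textsc{Annotated Edge-Cut Width} in which $H$ is planar and subcubic, $\tw(H)=\bigoh(p)$, and $K=\bigoh(p+W)$.
\end{lemma}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.88,every node/.style={font=\small}]
\draw[very thick] (-0.9,0)--(0,0)--(0.8,0.6)--(3.3,0.6);
\draw[very thick] (0,0)--(0.8,-0.6)--(3.3,-0.6);
\draw[very thick] (11.1,0)--(10.2,0)--(9.4,0.6)--(6.9,0.6);
\draw[very thick] (10.2,0)--(9.4,-0.6)--(6.9,-0.6);
\draw[very thick] (2.3,0.6)--(2.7,1.4)--(7.5,1.4)--(7.9,0.6);
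\draw[dashed] (1.6,0.6)--(2.2,1.8)--(8.0,1.8)--(8.6,0.6);
\draw (3.3,0.6)--(6.9,0.6);
\draw (3.3,-0.6)--(6.9,-0.6);
\foreach \i/\x in {0/3.3,1/4.5,2/5.7,3/6.9}{
  \draw[dashed] (\x,0.6)--(\x,-0.6);
  \fill (\x,0.6) circle (2pt) node[above] {$a_{\i}$};
  \fill (\x,-0.6) circle (2pt) node[below] {$b_{\i}$};}
\foreach \x/\y in {-0.9/0,0.8/0.6,0.8/-0.6,11.1/0,9.4/0.6,9.4/-0.6}
  \filldraw[fill=white] (\x,\y) circle (2.6pt);
\fill (0,0) circle (2.4pt) node[below left] {$c_u$};
\fill (10.2,0) circle (2.4pt) node[below right] {$c_v$};
\fill (1.6,0.6) circle (2pt) node[below] {$x'$};
\fill (2.3,0.6) circle (2pt) node[below] {$x\vphantom{'}$};
\fill (7.9,0.6) circle (2pt) node[below] {$y\vphantom{'}$};
\fill (8.6,0.6) circle (2pt) node[below] {$y'$};
\end{tikzpicture}
\caption{The ladder of an arc $(u,v)$ of $T_0$ whose list has three elements. Corners are white, edges of $B$ are thick, rails are thin, and forbidden edges are dashed. For arcs outside $T_0$, the link $xy$ and the brace $x'y'$ are absent.}
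\label{fig:ladder}
\end{figure}

\begin{proof}
Set $R=2p+3W+6$ and $K=7R$. We build $H$ along the drawing of $Q$; see Figure~\ref{fig:ladder}.

\smallskip
\textbf{Nodes.} Replace each node $u$ by a \emph{center} $c_u$ adjacent to three \emph{corners}, one in each of the three angles formed by the arcs at $u$.

\smallskip
\textbf{Ladders.} Let $e=(u,v)$ be an arc with $L(e)=\{l_0<\dots<l_q\}$. On the left side of $e$, draw a path with inner vertices $a_0,\dots,a_{q+1}$ from the corner of $u$ on that side to the corner of $v$ on that side. Do the same on the right side, with inner vertices $b_0,\dots,b_{q+1}$. The subpaths $a_0\dots a_{q+1}$ and $b_0\dots b_{q+1}$ are the \emph{rails} of $e$, and their edges have capacity $2R-1$. The four edges joining the rails to corners are \emph{stems}.

Add the forbidden edges $a_ib_i$ for $i\in[0,q+1]$. For $i\in[1,q]$, the edge $a_ib_i$ is an \emph{inner rung} and has weight $l_i-l_{i-1}$. The edges $a_0b_0$ and $a_{q+1}b_{q+1}$ are \emph{outer rungs} at $u$ and at $v$, respectively. Their weights are fixed below.

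\smallskip
\textbf{Links.} If $e$ belongs to $T_0$, subdivide each of its two left stems twice, so that the inner vertices of the left path become $x',x,a_0,\dots,a_{q+1},y,y'$. Add an edge $xy$, the \emph{link} of $e$, and a forbidden edge $x'y'$ of weight $2R$, the \emph{brace} of $e$. Draw both to the left of the ladder, with the brace outermost.

\smallskip
The graph $H$ is planar and subcubic. To bound its treewidth, take a tree decomposition of $Q$ of width at most $p+1$, which exists by Lemma~\ref{lem:tw}, and replace each node of $Q$ by its center and its corners. The part of $H$ built for an arc has a path decomposition of constant width with its four corners in every bag. Attaching these decompositions shows that $\tw(H)=\bigoh(p)$.

\smallskip
\textbf{The remaining weights and capacities.} For a node $u$, let $B_u$ be the tree formed by the three edges at $c_u$ and the six, possibly subdivided, stems at the corners of $u$. The trees $B_u$ and the links form a tree $B$, since contracting each $B_u$ gives $T_0$. The graph $H-F$ is the union of $B$ and the rails, so it is connected.

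The \emph{shadow} of a rail is the path of $B$ between its ends. For a vertex or edge $z$ of $B$, let $\nu(z)$ be the number of rails whose shadows contain $z$. The shadow of a rail of $e$ meets $B_u$ only if $u$ lies on the path of $T_0$ between the ends of $e$. This holds for at most three arcs in $T_0$ and at most $p$ other arcs, so $\nu(z)\le2p+6$. Give each link $g$ the capacity $2R+\nu(g)$, which is at most $K-2$. For each node $u$, define
\[
\gamma_u=\nu(c_u)-\sum_{e\text{ leaves }u}\min L(e)+\sum_{e\text{ enters }u}\max L(e).
\]
Then $|\gamma_u|\le R$. Give two of the outer rungs at $u$ the weight $2R$, and give the third the weight $3R-\gamma_u\in[2R,4R]$. This completes the construction.

Call the outer rungs and the braces \emph{heavy}, and call the path of $B$ between the ends of a heavy edge a \emph{heavy path}, with the weight of that edge. The heavy path of an outer rung at $u$ consists of two stems and two edges at $c_u$. The heavy path of a brace is $x'xyy'$. This gives two properties.
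\begin{description}
\item[(H1)] Each edge of $B$ lies on a heavy path. A link lies on exactly one, and that path has weight $2R$.
\item[(H2)] The heavy paths through $c_u$ have total weight $7R-\gamma_u$. Any other vertex of $B$ lies on at most two heavy paths, of total weight at most $6R$.
\end{description}

A spanning tree of $H-F$ that contains $B$ omits exactly one edge of each rail. The fundamental cycle of this edge consists of the rail and its shadow. We call the tree \emph{aligned} if, for each arc $e$, the omitted edges are $a_ja_{j+1}$ and $b_jb_{j+1}$ for the same $j\in[0,q]$. Setting $\varphi(e)=l_j$ gives a bijection between the aligned trees and the choices of $\varphi(e)\in L(e)$ for all arcs $e$. The lemma follows from the next two statements.

\smallskip
\textbf{Every feasible tree is aligned.} Let $T$ be feasible. A heavy edge is not in $T$ and has weight at least $2R$, so its fundamental cycle contains no rail edge. The path of $T$ between its ends therefore lies in $B$, and is its heavy path. By (H1), $T$ contains $B$.

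Each link $g$ now receives load $2R$ from its brace and load $\nu(g)$ from the omitted rail edges, which exhausts its capacity. Suppose that for some arc $(u,v)$ the omitted edges are $a_ja_{j+1}$ and $b_{j'}b_{j'+1}$ with $j\ne j'$. The inner rung with index $\max(j,j')$ then has one end attached along its rail to $B_u$, and the other to $B_v$. Its fundamental cycle contains a link, whose capacity is exceeded. Hence $T$ is aligned.

\smallskip
\textbf{An aligned tree is feasible if and only if $\varphi$ is a circulation.} Let $T$ be aligned, and consider an arc $e=(u,v)$ with $\varphi(e)=l_j$. For $1\le i\le j$, the fundamental cycle of $a_ib_i$ consists of this rung, initial segments of the two rails, and the heavy path of $a_0b_0$. These cycles pass through $c_u$, meet $B$ only inside $B_u$, and have total weight $\varphi(e)-\min L(e)$. Likewise, the cycles of the other inner rungs pass through $c_v$, meet $B$ only inside $B_v$, and have total weight $\max L(e)-\varphi(e)$.

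It follows that every rail edge and every vertex outside $B$ has load at most $W+1\le2R-1$. Every link has load equal to its capacity. By (H2), a vertex of $B$ that is not a center has load at most $6R+(2p+6)+3W=K$. Finally,
\begin{align*}
\ell_T(c_u)&=7R-\gamma_u+\nu(c_u)+\sum_{e\text{ leaves }u}\bigl(\varphi(e)-\min L(e)\bigr)\\
&\qquad\qquad+\sum_{e\text{ enters }u}\bigl(\max L(e)-\varphi(e)\bigr)\\
&=K+\sum_{e\text{ leaves }u}\varphi(e)-\sum_{e\text{ enters }u}\varphi(e).
\end{align*}
So $T$ is feasible if and only if the outflow is at most the inflow at every node. Summed over all nodes, outflow and inflow are equal. These inequalities therefore hold if and only if they are all equalities. \qed
\end{proof}

\subsection{Removing the Annotations}

We enforce a capacity by a gadget that adds a prescribed load to some vertex of any tree path through it.

\begin{definition}
An \emph{$h$-throttle} is a connected plane graph $J$ with two terminals $s,t$ on its outer face, possibly equal, such that
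\begin{enumerate}
\item some spanning tree of $J$ has all vertex loads at most $h$, and
\item in every spanning tree of $J$, the $s$--$t$ path contains a vertex of load at least $h$.
\end{enumerate}
\end{definition}

For example, $h$ triangles sharing one vertex $s=t$ form an $h$-throttle of treewidth two. For Theorem~\ref{thm:lower} we need throttles of small degree.

\begin{lemma}\label{lem:throttle}
For every $h\ge2$, one can construct in time polynomial in $h$ a subcubic $h$-throttle whose terminals are distinct and have degree one.
\end{lemma}

\begin{proof}
Let $\rho_1,\dots,\rho_M$ consist of $2h+1$ repetitions of the sequence $1,2,\dots,h,h-1,\dots,2$, which has length $2h-2$. Start with a path $\Pi=x_1y_1x_2y_2\dots x_My_M$, and set $s=x_1$ and $t=y_M$. Whenever $j<j'$ are consecutive occurrences of the same number in $\rho$, add the \emph{chord} $y_jx_{j'}$. The resulting graph $J$ is subcubic, and its terminals have degree one. Place $x_j$ at $(2j,\rho_j)$ and $y_j$ at $(2j+1,\rho_j)$. Since $|\rho_{j+1}-\rho_j|=1$, straight edges give a plane drawing, in which $s$ is leftmost and $t$ is rightmost.

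The vertices at height $i$ induce a path, which we call \emph{row} $i$. The vertices belonging to one repetition form a \emph{block}. Each block is connected and meets all $h$ rows, and each edge lies within a block or joins consecutive blocks. All vertices of block $h+1$, the \emph{middle block}, have degree three.

With respect to $\Pi$, the fundamental cycles of the chords in any one row are pairwise vertex-disjoint. Hence $\Pi$ has all vertex loads at most $h$, which is the first property.

Now let $T$ be any spanning tree, and let $e$ be an edge of its $s$--$t$ path with an end in the middle block. We claim that $|C_T(e)|\ge h$. Let $Z_s\ni s$ and $Z_t\ni t$ be the vertex sets of the components of $T-e$. Following the $s$--$t$ path, we see that $Z_s$ meets each of the first $h$ blocks and $Z_t$ meets each of the last $h$ blocks. Suppose that $|C_T(e)|<h$. Then one of the first $h$ blocks contains no edge of $C_T(e)$, and so it lies in $Z_s$. Similarly, one of the last $h$ blocks lies in $Z_t$. Thus each of the $h$ disjoint rows meets both $Z_s$ and $Z_t$, and contains an edge of $C_T(e)$. This contradiction proves the claim.

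Chords are not bridges, so the claim for $T=\Pi$ shows that no edge with an end in the middle block is a bridge. For an arbitrary $T$, the $s$--$t$ path contains a vertex $v$ of the middle block. By the claim and Observation~\ref{obs:load}, the two path edges at $v$ have load at least $h-1$, and the third edge at $v$ has load at least one. Hence $2\ell_T(v)\ge2h-1$, and so $\ell_T(v)\ge h$. \qed
\end{proof}

\begin{lemma}\label{lem:remove}
Given an instance of \textsc{Annotated Edge-Cut Width} with $H$ planar and subcubic, one can compute in polynomial time planar graphs $G_1$ and $G_2$ such that $G_1$ is subcubic and $\tw(G_2)\le\tw(H)+\bigoh(1)$. For each $i\in\{1,2\}$, the instance has a feasible tree if and only if $\ecw(G_i)\le K+1$.
\end{lemma}

\begin{proof}
We remove the three kinds of annotation in turn, and write $H$ for the current graph throughout.

\smallskip
\textbf{Weights.} Replace each forbidden edge $xy$ of weight $\omega$ by two paths $xx_1\dots x_\omega$ and $yy_1\dots y_\omega$ and the forbidden edges $x_iy_i$, $i\in[1,\omega]$, of weight one. The new paths are pendant in $H-F$, so they belong to every spanning tree avoiding $F$. The loads of the old vertices and the remaining old edges do not change. A new vertex has load at most $\omega$, and this is at most the load of $x$. The new instance is thus equivalent, and its graph is planar and subcubic.

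\smallskip
\textbf{Forbidden edges.} Next, allow the edges of $F$ to be used, but give each of them capacity one. Feasible trees remain feasible by Observation~\ref{obs:load}. Conversely, let $T$ be feasible for the new instance, and suppose that it contains some $e\in F$. As $H-F$ is connected, $C_T(e)$ contains an edge $e'\notin F$. Since $\ell_T(e)\le1$, we have $C_T(e)=\{e,e'\}$. The only fundamental cycle through $e$ is therefore that of $e'$. So $T-e+e'$ has the same set of fundamental cycles as $T$, and hence the same loads. Repeating this exchange gives a feasible tree that avoids $F$.

\smallskip
\textbf{Capacities.} Finally, replace each edge $e=xy$ that has a capacity by a $(K-\kappa(e))$-throttle $J_e$ and the two edges $xs$ and $ty$, where $s,t$ are the terminals of $J_e$. Let $J_e^+$ denote $J_e$ together with these two edges. We obtain $G_1$ by using the throttles of Lemma~\ref{lem:throttle}, and $G_2$ by using triangles that share a vertex. Both graphs are planar, and $G_1$ is subcubic. The graph $G_2$ arises from the original $H$ by replacing edges with two-terminal graphs of bounded treewidth, which gives the bound on $\tw(G_2)$. Let $G$ be either of the two graphs.

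Let $T$ be a feasible tree of $H$. Keep its edges that have no capacity. For each edge $e=xy$ with a capacity, take a spanning tree of $J_e$ with vertex loads at most $K-\kappa(e)$, add $xs$, and add $ty$ if and only if $e\in E(T)$. This gives a spanning tree of $G$. Its fundamental cycles are those inside the throttles, and those of $T$ rerouted through the throttles. The vertices of $H$ keep their loads, and a vertex of $J_e$ has load at most $K-\kappa(e)+\ell_T(e)\le K$. Hence $\ecw(G)\le K+1$.

Conversely, let $T'$ be a spanning tree of $G$ with all vertex loads at most $K$. Define $T\subseteq H$ as follows. An edge without a capacity is in $T$ if it is in $T'$. An edge $e=xy$ with a capacity is in $T$ if $T'$ contains an $x$--$y$ path inside $J_e^+$. Paths of $T'$ between vertices of $H$ correspond to paths of $T$, and a cycle of $T$ would give a cycle of $T'$. So $T$ is a spanning tree of $H$.

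To each edge $g=xy$ of $H$ outside $T$ we assign an edge $g'\notin E(T')$ whose fundamental cycle contains the $x$--$y$ path of $T'$. If $g$ has no capacity, let $g'=g$. Otherwise, each vertex of $J_g^+$ is connected in $T'\cap J_g^+$ to exactly one of $x$ and $y$, and we let $g'$ be an edge of $J_g^+$ between these two classes. This assignment is injective, so $\ell_T(v)\le\ell_{T'}(v)\le K$ for all $v\in V(H)$.

It remains to check the capacity of an edge $e$. If $e\notin E(T)$, then $\ell_T(e)=1\le\kappa(e)$. If $e\in E(T)$, then $T'\cap J_e$ is a spanning tree of $J_e$. Some vertex $z$ on its $s$--$t$ path lies on at least $K-\kappa(e)$ fundamental cycles inside $J_e$. In addition, $z$ lies on the fundamental cycle of $g'$ for each of the $\ell_T(e)$ edges $g$ whose fundamental cycle in $H$ contains $e$, and these edges $g'$ lie outside $J_e$. Thus $K-\kappa(e)+\ell_T(e)\le K$, and $T$ is feasible. \qed
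\end{proof}

\subsection{Proofs of the Lower Bounds}

Lemmas~\ref{lem:circ}, \ref{lem:ladder} and~\ref{lem:remove} transform an instance of \textsc{Grid Tiling}, in time $(mD)^{\bigoh(1)}$, into a planar subcubic graph $G_1$, a planar graph $G_2$ of treewidth $\bigoh(m)$, and an integer
\begin{equation}\label{eq:w}
w=K+1=\bigoh(m+D^2).
\end{equation}
For each $i\in\{1,2\}$, the instance has a solution if and only if $\ecw(G_i)\le w$.

\begin{proof}[of Theorem~\ref{thm:lower}]
A spanning tree is a certificate, so the problem is in \NP. Consider an instance of \textsc{3-Coloring} with $N\ge81$ vertices. Set
\[
d=\lfloor\tfrac14\log_3N\rfloor,\qquad m=\lceil N/d\rceil,\qquad D=3^d .
\]
After adding isolated vertices, partition the vertex set into $m$ groups of size $d$, and identify the $3$-colorings of each group with $[0,D-1]$. Let $S_{i,i}$ consist of the pairs $(a,a)$ such that $a$ is a proper coloring of group $i$. For $i\ne j$, let $S_{i,j}$ consist of the pairs $(a,b)$ such that coloring group $i$ by $a$ and group $j$ by $b$ leaves no monochromatic edge between these groups. If one of the sets is empty, the graph is not $3$-colorable. Otherwise we have an instance of \textsc{Grid Tiling}. The sets $S_{i,i}$ force $a_i=b_i$, so its solutions are exactly the proper $3$-colorings.

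Since $D\le N^{1/4}$, the pair $(G_1,w)$ is computed in time $N^{\bigoh(1)}$, which proves \NP-hardness. By~\eqref{eq:w} we have $w=\bigoh(N/\log N)$, so $w\log w\le cN$ for an absolute constant $c$. With $\varepsilon=\delta/(2c)$, an algorithm as in the theorem would solve \textsc{3-Coloring} in time $2^{\delta N/2}\cdot N^{\bigoh(1)}$. This contradicts Proposition~\ref{pro:col}. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:lowertw}]
The construction of $(G_2,w)$ is a polynomial-time reduction from \textsc{Grid Tiling} with $\tw(G_2)=\bigoh(m)$. Both statements follow from Proposition~\ref{pro:grid}. \qed
\end{proof}

\section{Conclusion}

Under ETH, the optimal parameter dependence for computing edge-cut width is $2^{\Theta(k\log k)}$. It is attained by a deterministic algorithm that is linear in the number of vertices. It cannot be lowered by allowing a larger polynomial in $n$, or by restricting the input to planar subcubic graphs. In the applications of Brand et al.~\cite{Brand}, finding the spanning tree no longer dominates the stated running times.

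Our lower bound distinguishes width at most $w$ from width at least $w+1$, so it does not rule out faster approximation. It remains open whether a spanning tree of width $\bigoh(k)$ can be found in time $2^{\bigoh(k)}\cdot n^{\bigoh(1)}$.

\end{document}
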